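\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Groups of Hurwitz curves]{Full twist factorizations and a short proof of Kulikov's theorem on the groups of Hurwitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Kulikov's description of the fundamental groups of the complements of affine plane Hurwitz curves. It rests on a formula which assembles $n^2$ factorizations of the full twist in $Br_m$ into a factorization of the full twist in $Br_{mn}$. A group with $m$ generators and $r$ additional relations is realized in degree $3m\lceil\sqrt{r+1}\,\rceil$, whatever the lengths of the relations. Kulikov's doubling formula and his isotopic generic coverings with branch curves of different braid monodromy types are also recovered.
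\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Hurwitz curves are surfaces in $\mathbb{CP}^2$ which meet the lines of a pencil in the same way as algebraic curves do. They were introduced by Moishezon \cite{Mo2}. By a theorem of Auroux and Katzarkov \cite{AK}, every compact integral symplectic 4-manifold covers $\mathbb{CP}^2$ with branching along such a curve, provided that negative nodes are admitted. A covering is described by a representation of the fundamental group of the complement of its branch curve, and so it is natural to ask which groups occur.

The answer is stated in terms of {\it $C$-groups}. These are groups given by generators $x_1,\dots,x_m$ and finitely many {\it $C$-relations}
\begin{equation}\label{crel}
x_i=W^{-1}x_jW,
\end{equation}
where $W$ is a word in the generators. The conjugates of the $x_i$ are the {\it $C$-generators}, and a {\it $C$-isomorphism} is an isomorphism which respects them. Let $\mathcal C_{\Delta^2}$ be the class of groups $C$-isomorphic to a group
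\begin{equation}\label{pres}
G=\langle\, x_1,\dots,x_m\ \mid\ [x_i,x_1\cdots x_m]=1\ \ (1\le i\le m),\ \ R_1,\dots,R_r\,\rangle,
\end{equation}
where $R_1,\dots,R_r$ are $C$-relations. Let $\mathcal H$ be the class of the groups $\pi_1(\mathbb C^2\setminus H)$, where $H$ is the affine part of a Hurwitz curve with respect to a generic line of the pencil. Kulikov proved \cite[Theorems 6.1 and 6.2]{Ku} that $\mathcal H=\mathcal C_{\Delta^2}$, and that the group \eqref{pres} is realized by a curve whose singularities are all of the type $w^m=z^m$.

His proof begins with a formula for the full twist in $Br_{2m}$, which is verified by following loops through a series of pictures. The relations are then imposed by induction. To impose one of them, the number of strings is doubled until the letters of $W$ can be placed on separate strings, so the degree grows exponentially with the lengths of the relations. The closest later work is that of Suciu \cite{Su}. Starting from the same formula, he shortens the step which adds a relation, and realizes in degree $4m$ the presentations whose additional relations come from at most three braids in $Br_m$.

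We prove Kulikov's theorem in full (Theorem \ref{main}) from two elementary facts. First, once $x_1\cdots x_m$ is central, any $C$-relation is expressed by a single half-twist on $2m$ strings (Lemma \ref{half}). Second, collecting terms in $\Delta^2_{mn}=(a_{mn-1}\cdots a_1)^{mn}$ gives a factorization with $n^2$ independent inputs (Theorem \ref{formula}), so that all the relations can be imposed at once. No pictures, no auxiliary generators for the letters of $W$, and no induction on the relations are needed. As in \cite{Ku}, one passes between factorizations and curves by the Zariski--van Kampen theorem and Moishezon's existence theorem. No result of \cite{Ku} or \cite{Su} is used.

Several ideas are borrowed. The repetition of the generators in blocks, and the addition of a relation by conjugating one input of the formula, are Kulikov's \cite[\S3]{Ku}; see also \cite{Su}. Conjugation of a part of a factorization goes back to Moishezon \cite{Mo2}; see \cite{ADK} for its geometric meaning. The proof of Lemma \ref{half} uses a device familiar from the theory of Hurwitz spaces, that a block with central product can be conjugated by braid moves; compare \cite[Appendix]{FV} and \cite[Proposition 1.1]{KK}.

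The proof of the main theorem occupies sections \ref{s1}--\ref{s3}. The doubling formula of \cite{Ku} is recovered in Remark \ref{doubling}. In section \ref{s4} the same two facts give Kulikov's isotopic generic coverings with branch curves of different braid monodromy factorization types, now of degree $6N(N-1)$ for $N$-sheeted coverings.

\section{$C$-relations and half-twists}\label{s1}

Let $a_1,\dots,a_{m-1}$ be the standard generators of the braid group $Br_m$. For $m\le M$ we regard $Br_m$ as the subgroup of $Br_M$ on the first $m$ strings. The conjugates of the $a_i$ are called {\it half-twists}. Put
$$\delta_m=a_{m-1}\cdots a_2a_1 .$$
The {\it full twist} $\Delta_m^2=\delta_m^m$ is central in $Br_m$.

For any group $\Gamma$, the group $Br_m$ acts on the right on the tuples $g=(g_1,\dots,g_m)\in\Gamma^m$ by
$$g\,a_i=(g_1,\dots,g_{i-1},\ g_ig_{i+1}g_i^{-1},\ g_i,\ g_{i+2},\dots,g_m).$$
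If $g$ is viewed as a homomorphism from the free group $\mathbb F_m=\langle x_1,\dots,x_m\rangle$ to $\Gamma$, then $g\,b=g\circ b$, where $b$ acts on $\mathbb F_m$ by Artin's action. The action on tuples commutes with homomorphisms of $\Gamma$ and preserves the product $P=g_1\cdots g_m$. Directly from the definition, for a half-twist $h=ca_ic^{-1}$ we have
\begin{equation}\label{fixh}
\begin{array}{lcl}
g\,h=g&\Longleftrightarrow&\text{the entries $i$ and $i+1$ of $g\,c$ are equal},\\
g\,h^2=g&\Longleftrightarrow&\text{the entries $i$ and $i+1$ of $g\,c$ commute},
\end{array}
\end{equation}
and
\begin{equation}\label{shift}
g\,\delta_m=(Pg_mP^{-1},g_1,\dots,g_{m-1}),\qquad g\,\Delta_m^2=PgP^{-1}.
\end{equation}
Call $g$ {\it central} if $P$ commutes with all the $g_i$. By \eqref{shift}, the central tuples are exactly those fixed by $\Delta_m^2$, and $\delta_m$ acts on them as the cyclic shift to the right.

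\begin{lem}\label{half}
For any $i,j\in\{1,\dots,m\}$ and any $W\in\mathbb F_m$ there is a half-twist $h\in Br_{2m}$ such that, for every central tuple $u$ of length $m$ in any group,
$$
\begin{array}{lcl}
(u,u)\,h=(u,u)&\Longleftrightarrow& u_i=W(u)^{-1}u_jW(u),\\
(u,u)\,h^2=(u,u)&\Longleftrightarrow& [u_i,W(u)^{-1}u_jW(u)]=1.
\end{array}
$$
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_m)$ be the tuple of generators of
$$\Gamma_0=\langle\, x_1,\dots,x_m\mid x_1\cdots x_m\ \text{is central}\,\rangle .$$
Write $\sim$ for the relation of lying in one braid orbit. Let $v$ be any conjugate of the tuple $x$. Its product is central in $\Gamma_0$, so for every $y\in\Gamma_0$
$$(v,y)\,\delta_{m+1}=(y,v),\qquad (y,v)\,a_1a_2\cdots a_m=(yvy^{-1},y).$$
By the first equality, the block $v$ can be moved past any entry, in either direction, with nothing changed. Using the second equality once, we obtain for each $k$
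\begin{align*}
(x,v)&\sim(x_1,\dots,x_k,\ v,\ x_{k+1},\dots,x_m)\\
&\sim(x_1,\dots,x_{k-1},\ x_kvx_k^{-1},\ x_k,\dots,x_m)\sim(x,\ x_kvx_k^{-1}).
\end{align*}
Since $\sim$ is an equivalence relation and the $x_k$ generate $\Gamma_0$, it follows that $(x,x)\sim(x,W^{-1}xW)$.

Now shift the two blocks cyclically, so that the first ends with $x_i$ and the second begins with $W^{-1}x_jW$. This gives a braid $c\in Br_{2m}$ for which these two elements are the entries $m$ and $m+1$ of $(x,x)\,c$. Every central tuple $u$ is the image of $x$ under a homomorphism of $\Gamma_0$. Hence, by \eqref{fixh}, the half-twist $h=ca_mc^{-1}$ has the required properties.
\end{proof}

\section{Full twist factorizations}\label{s2}

A {\it factorization} of a braid is a finite sequence $s=b_1\cdot\ldots\cdot b_k$ of braids in $Br_m$ having that braid as its product. The dot denotes concatenation, and trivial factors are omitted. For $b\in Br_m$, let $\lambda(b)(s)$ be the sequence obtained by replacing each $b_l$ with $bb_lb^{-1}$. If $s$ is a factorization of $\Delta_m^2$, then so is $\lambda(b)(s)$. Put
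$$G(s)=\langle\, x_1,\dots,x_m\mid x_i=b_l(x_i),\ \ 1\le i\le m,\ 1\le l\le k\,\rangle .$$
This is a $C$-group, since each $b_l(x_i)$ is conjugate to a generator.

Given a group $\Gamma$, denote by $\Fix(s)\subset\Gamma^m$ the set of tuples fixed by every factor of $s$. These are exactly the tuples which satisfy the relations of $G(s)$. Clearly,
\begin{equation}\label{conj}
g\in\Fix(\lambda(b)(s))\quad\Longleftrightarrow\quad g\,b\in\Fix(s).
\end{equation}

Let $M=mn$, and divide the $M$ strings into $n$ consecutive blocks of $m$ strings. For a braid or a factorization $b$ in $Br_m$, denote by $b^{(k)}$ its copy on the $k$-th block. Put
$$\varepsilon=\delta_m^{(n)}\cdots\delta_m^{(1)},\qquad
c_k=\bigl(\delta_m^{(k)}\bigr)^{-1}a_{km}\,\delta_m^{(k)},\qquad
c_{k,j}=\varepsilon^{-j}c_k\,\varepsilon^{j},$$
where $1\le k<n$ and $0\le j<M$. The $c_{k,j}$ are half-twists.

\begin{thm}\label{formula}
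Let $s_1,\dots,s_{n^2}$ be factorizations of $\Delta_m^2$. Then
$$d_n(s_1,\dots,s_{n^2})=
\prod_{k=1}^{n}\bigl(s_{(k-1)n+1}\cdot\ldots\cdot s_{kn}\bigr)^{(k)}
\cdot\prod_{j=M-1}^{0}\bigl(c_{n-1,j}\cdot\ldots\cdot c_{1,j}\bigr)$$
is a factorization of $\Delta_{mn}^2$, and for every group $\Gamma$
$$\Fix\bigl(d_n(s_1,\dots,s_{n^2})\bigr)=\{\,(u,\dots,u)\ \mid\ u\in\Fix(s_1)\cap\dots\cap\Fix(s_{n^2})\,\}.$$
\end{thm}

\begin{proof}
The braid $c_k$ commutes with $\delta_m^{(l)}$ for $l<k$, because they involve disjoint intervals of strings. Therefore
$$\delta_M=\delta_m^{(n)}\,a_{(n-1)m}\,\delta_m^{(n-1)}\cdots a_m\,\delta_m^{(1)}=\varepsilon\gamma,\qquad\text{where }\gamma=c_{n-1}\cdots c_1 .$$
Hence
$$\Delta_M^2=(\varepsilon\gamma)^M=\varepsilon^M\prod_{j=M-1}^{0}\varepsilon^{-j}\gamma\,\varepsilon^{j}.$$
Here $\varepsilon^M$ is the product of the braids $(\Delta_m^{2n})^{(k)}$, $1\le k\le n$. This proves the first assertion.

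Write a tuple $g\in\Gamma^M$ in blocks, $g=(u^1,\dots,u^n)$. It is fixed by the factors of the first product if and only if each $u^k$ lies in $\Fix(s_l)$ for $(k-1)n<l\le kn$. Assume this. Then every block is fixed by $\Delta_m^2$, and so is central. We have
$$c_{k,j}=e\,a_{km}\,e^{-1},\qquad\text{where } e=\varepsilon^{-j}\bigl(\delta_m^{(k)}\bigr)^{-1}.$$
The braid $e$ shifts the block $u^k$ cyclically to the left by $j+1$ places, and the block $u^{k+1}$ by $j$ places. Thus the entries $km$ and $km+1$ of $g\,e$ are $u^k_{j+1}$ and $u^{k+1}_{j+1}$, with subscripts read modulo $m$. By \eqref{fixh}, $g$ is fixed by all the $c_{k,j}$ if and only if $u^1=\dots=u^n$.
\end{proof}

\begin{rem}\label{doubling}
The case $n=2$ yields Kulikov's doubling formula in its original form; this will not be needed below. Put $D_k=(\Delta_m^2)^{(k)}$. Since $\delta_{2m}^{-1}a_i\delta_{2m}=a_{i+1}$ for $i\le 2m-2$ and $\delta_{2m}^{2m}$ is central, conjugation by $\delta_{2m}^m$ interchanges $D_1$ and $D_2$. So $\varepsilon^m=D_1D_2$ commutes with $\delta_{2m}^m=\varepsilon^mc_{1,m-1}\cdots c_{1,0}$. Squaring this equality and conjugating by $D_1$, we get
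$$\Delta_{2m}^2=D_1^2D_2^2\,(e_m\cdots e_1)^2,\qquad e_i=D_1c_{1,i-1}D_1^{-1}.$$
Here $e_i=qa_mq^{-1}$ with $q=(\delta_m^{(1)})^{m-i}(\delta_m^{(2)})^{1-i}$, and $q(x_m)=x_i$, $q(x_{m+1})=x_{m+i}$. These two equalities determine the arc of the half-twist, and identify $e_i$ with the braid denoted by $c_{m,i}$ in \cite{Ku}.
\end{rem}

\section{Fundamental groups of the complements of Hurwitz curves}\label{s3}

Fix a point $p\in\mathbb{CP}^2$. A {\it Hurwitz curve} of degree $M$ is the image $\bar H\subset\mathbb{CP}^2\setminus\{p\}$ of a closed oriented surface under a smooth map, subject to the following conditions. The projection from $p$ restricts to a finite map of degree $M$ on $\bar H$. Away from finitely many {\it critical points}, the surface is embedded and is positively transverse to the lines through $p$. Near the critical points it is a complex analytic curve with its complex orientation.

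Removing a generic line through $p$, we obtain the {\it affine part} $H\subset\mathbb C^2$. The braids traced by the fibres of $H$ along a standard system of loops around the critical values form the {\it braid monodromy factorization} of $\bar H$. It is a factorization of $\Delta_M^2$. A critical point $w^k=z^l$, where the projection is $(z,w)\mapsto z$, contributes a conjugate of $\delta_k^l$. In particular, a smooth point of simple tangency $w^2=z$ gives a half-twist, and the singularity $w^m=z^m$ gives a conjugate of $\Delta_m^2$. We use two classical results; see also \cite{KK}.

\medskip
\noindent{\bf Zariski--van Kampen theorem.} {\it If $s$ is a braid monodromy factorization of $\bar H$, then $\pi_1(\mathbb C^2\setminus H)\simeq G(s)$, and the $C$-generators correspond to the meridians of $H$.}

\medskip
\noindent{\bf Moishezon's theorem} (\cite{Mo2}). {\it Let $s$ be a factorization of $\Delta_M^2$ each factor of which is conjugate to some $\delta_k^l$ with $2\le k\le M$ and $l\ge1$. Then $s$ is a braid monodromy factorization of a Hurwitz curve of degree $M$ which has one critical point $w^k=z^l$ for each such factor, and no other critical points.}

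\begin{thm}\label{main}
$\mathcal H=\mathcal C_{\Delta^2}$. More precisely, let $G$ have the presentation \eqref{pres}, and let $n$ be a positive integer with $n^2\ge r+1$. Then there is a Hurwitz curve $\bar H\subset\mathbb{CP}^2$ of degree $3mn$, all of whose singularities are of the type $w^m=z^m$, such that $\pi_1(\mathbb C^2\setminus H)$ is $C$-isomorphic to $G$.
\end{thm}

\begin{proof}
If $s$ is a factorization of $\Delta_M^2$, then the tuple of generators of $G(s)$ is fixed by $\Delta_M^2$, and so their product is central. By the Zariski--van Kampen theorem, $\mathcal H\subset\mathcal C_{\Delta^2}$.

Conversely, let $G$ be given by \eqref{pres}. Let $h_1,\dots,h_r\in Br_{2m}\subset Br_{3m}$ be the half-twists which Lemma \ref{half} assigns to the relations $R_1,\dots,R_r$. Put
$$t=d_3(\Delta_m^2,\dots,\Delta_m^2),\qquad t_l=\lambda(h_l)(t),\qquad s=d_n(t_1,\dots,t_r,t,\dots,t).$$
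Here $t$ and the $t_l$ are factorizations of $\Delta_{3m}^2$, and $t$ occurs at least once among the inputs of $d_n$. By Theorem \ref{formula}, $s$ is a factorization of $\Delta_{3mn}^2$ into half-twists and conjugates of $\Delta_m^2$.

Let $\Gamma$ be any group. By Theorem \ref{formula}, $\Fix(t)$ consists of the tuples $(u,u,u)$ with $u$ central. By \eqref{conj}, such a tuple lies in $\Fix(t_l)$ if and only if $(u,u,u)\,h_l\in\Fix(t)$. But $h_l$ does not affect the third block. So this happens if and only if $(u,u)\,h_l=(u,u)$, that is, if and only if $u$ satisfies $R_l$. Applying Theorem \ref{formula} again, we find that
$$\Fix(s)=\{\,(u,\dots,u)\ \mid\ u\in\Gamma^m\ \text{satisfies the relations of }G\,\}.$$

Taking $\Gamma=G$, we obtain a homomorphism $G(s)\to G$ with $x_{km+i}\mapsto x_i$. Taking $\Gamma=G(s)$, we see that $x_{km+i}=x_i$ in $G(s)$ and that $x_i\mapsto x_i$ defines a homomorphism $G\to G(s)$. These are mutually inverse $C$-isomorphisms. The theorems of Moishezon and of Zariski--van Kampen, applied to $s$, give the required curve.
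\end{proof}

Any number of blocks greater than two can be used in place of three. With four blocks and $n$ a power of $2$, the degree has the form $2^km$, as in \cite{Ku}.

\section{Generic coverings of the plane}\label{s4}

A factorization $s$ of $\Delta_M^2$ is {\it cuspidal} if each factor is $h^k$ with $h$ a half-twist and $k=1,2,3$ or $-2$. The last three values correspond to nodes, cusps and negative nodes. A {\it Hurwitz move} replaces two adjacent factors $b\cdot b'$ with $(bb'b^{-1})\cdot b$, or conversely. The {\it type} of $s$ is its class under Hurwitz moves and the conjugations $\lambda(b)$. The isomorphism class of $G(s)$ depends only on the type.

A {\it generic monodromy} for $s$ is a tuple $\mu\in\Fix(s)$ of transpositions which generate the symmetric group $\mathfrak S_N$, have product $1$, and satisfy $\mu\,h\ne\mu$ for each factor $h^k$ with $k\ne1$. Two pairs $(s,\mu)$ are {\it weakly $\mu$-equivalent} if they are related by Hurwitz moves, simultaneous conjugations, and insertions or deletions of $h^{-2}\cdot h^2$, where $h$ is a half-twist with $\mu\,h^2=\mu\ne\mu\,h$. These operations preserve the genericity of the monodromy.

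Two further known results are needed in this section.
\begin{itemize}
\item[(a)] (\cite{AK}; see also \cite[\S3]{Au}.) A pair $(s,\mu)$ defines a symplectic 4-manifold $X$ with a generic $N$-sheeted covering $X\to\mathbb{CP}^2$, whose branch curve has braid monodromy factorization $s$. Weakly $\mu$-equivalent pairs define symplectomorphic manifolds and isotopic coverings. During the isotopy the branch curve may acquire or lose pairs of nodes of opposite signs.
\item[(b)] (\cite{Mo1}.) The branch curve of a generic projection of a smooth surface of degree $N$ in $\mathbb{CP}^3$ is a cuspidal algebraic curve of degree $N(N-1)$. The fundamental group of its affine complement is $Br_N$, the meridians are half-twists, and the monodromy of the projection is the natural map $Br_N\to\mathfrak S_N$.
\end{itemize}

\begin{thm}[cf.\ {\cite[\S7]{Ku}}]\label{cover}
For every $N\ge4$ there are a symplectic 4-manifold $X$ and two isotopic generic $N$-sheeted coverings $X\to\mathbb{CP}^2$ with the following properties. Their branch curves are cuspidal Hurwitz curves of degree $6N(N-1)$ without negative nodes. The braid monodromy factorizations of these curves have different types, while the corresponding pairs $(s,\mu)$ are weakly $\mu$-equivalent.
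\end{thm}

\begin{proof}
Let $m=N(N-1)$, let $s$ be a braid monodromy factorization of the curve in (b), and let $u$ be the tuple of generators of $G(s)\simeq Br_N$. Denote the standard generators of $Br_N$ by $\sigma_i$. After composing the isomorphism with an inner automorphism, we may assume that $u_1=\sigma_1$. The element $y=\sigma_2^{-2}\sigma_3\sigma_2^2$ is conjugate to $\sigma_1$, so $y=W(u)^{-1}u_1W(u)$ for some word $W$. Let $h$ be given by Lemma \ref{half} for this word and $i=j=1$. Put
$$t=d_3(s,\dots,s),\quad t'=\lambda(h^2)(t),\quad s_1=d_2(t,t,t,t),\quad s_2=d_2(t',t,t,t).$$
Then $s_1$ and $s_2$ are cuspidal factorizations of $\Delta_{6m}^2$ without negative nodes. The argument of Theorem \ref{main}, with $h^2$ in place of $h_l$, shows that
$$G(s_1)\simeq Br_N,\qquad G(s_2)\simeq Br_N/\langle\!\langle[\sigma_1,y]\rangle\!\rangle .$$

The commutator $[\sigma_1,y]$ is nontrivial. Indeed, map $Br_4\subset Br_N$ to $SL_2(\mathbb Z)$ by
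$$\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix};$$
the images of $\sigma_1$ and $y$ are parabolic matrices with different fixed lines. The group $Br_N$ is finitely generated and residually finite, so it is not isomorphic to a proper quotient of itself. Hence $s_1$ and $s_2$ have different types.

Let $\mu$ be the image in $\mathfrak S_N$ of the tuple $(u,\dots,u)$ of length $6m$. It is a generic monodromy for $s_1$, because all the nodes and cusps of $s_1$ come from the copies of $s$. The images of $\sigma_1$ and $y$ are $(1\,2)$ and $(3\,4)$, so $\mu\,h^2=\mu\ne\mu\,h$. Write $s_1=t\cdot t''$, so that $s_2=t'\cdot t''$. Hurwitz moves give
$$h^{-2}\cdot h^2\cdot t\cdot t''\ \longrightarrow\ h^{-2}\cdot t'\cdot h^2\cdot t''\ \longrightarrow\ h^{-2}\cdot h^2\cdot t'\cdot t'',$$
where the second step uses that the product $\Delta_{3m}^2$ of $t'$ commutes with $h$. Thus $\mu$ is generic for $s_2$, and $(s_1,\mu)$ and $(s_2,\mu)$ are weakly $\mu$-equivalent. Moishezon's theorem and (a) complete the proof.
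\end{proof}

\end{document}
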